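\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\title{Short Paper Moebius Bands with Knotted Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\medskip\noindent{\bf Proof: }}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1:}}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\begin{abstract}
Schwartz proved that a smooth embedded paper Moebius band has aspect ratio greater than $\sqrt3$. We raise this bound to $2$ for bands with knotted boundary. Brown and Schwartz conjectured that the sharp bound for such bands is $3$. We disprove their conjecture by constructing bands with trefoil boundary and any aspect ratio greater than $208/71=2.929\ldots$.
\end{abstract}

\section{Introduction}

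\subsection{A Band with Five Folds}

The edge of a Moebius band with three half-twists is a trefoil knot. Figure 1 shows an economical way to make such a band. Fold the strip flat along the dashed creases, so that the faces $F_3,F_1,F_2,F_4,F_5$ are stacked in this order from bottom to top. The two ends then land on the same segment, and joining them makes a fifth fold.

\begin{center}
\begin{tikzpicture}[scale=2.6]
\draw[thick] (-.1667,0)--(2.9296,0) (0,1)--(2.7629,1);
\draw (-.1667,0)--(0,1) (2.9296,0)--(2.7629,1);
\draw[dashed] (0,1)--(1.1,0)--(1.0045,1) (1.8522,1)--(1.7059,0)--(2.7629,1);
\node[below] at (-.1667,0) {$V_1$}; \node[below] at (1.1,0) {$V_2$};
\node[below] at (1.7059,0) {$V_3$}; \node[below] at (2.9296,0) {$V_4$};
\node[above] at (0,1) {$V_4$}; \node[above] at (1.0045,1) {$V_5$};
\node[above] at (1.8522,1) {$V_6$}; \node[above] at (2.7629,1) {$V_1$};
\node at (.3,.33) {$F_1$}; \node at (.72,.68) {$F_2$}; \node at (1.42,.5) {$F_3$};
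\node at (2.1,.68) {$F_4$}; \node at (2.48,.33) {$F_5$};
\end{tikzpicture}

{\bf Figure 1:} The crease pattern. The strip has width $1$ and mean length $208/71$.
\end{center}

The pattern is a deformation of the {\it crisscross\/} of Brown and Schwartz [{\bf BrS}], which is made from a $1\times3$ strip. The folded object is not smooth, but it is a limit of smooth embedded bands.

\subsection{The Question for Knotted Boundaries}

{\bf Definition:} Let $M_\lambda$ be the quotient of $\R\times[0,1]$ by the map $(x,y)\mapsto(x+\lambda,1-y)$. A {\it smooth embedded paper Moebius band of aspect ratio $\lambda$\/} is a smooth isometric embedding $I:M_\lambda\to\R^3$. We write $\Omega=I(M_\lambda)$ and $K=\partial\Omega$.

\medskip
Halpern and Weaver [{\bf HW}] conjectured that $\lambda>\sqrt3$, and Schwartz [{\bf S1}] proved it. He also showed that bands with $\lambda$ near $\sqrt3$ are close to an equilateral triangle, and he made this quantitative in [{\bf S2}]. Montgomery and Schwartz [{\bf MS}] found the sharp bound $2$ for paper cylinders with linked boundary.

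Let $\lambda^*$ be the infimum of $\lambda$ over the bands for which $K$ is knotted. These are the bands with at least three half-twists or with a knotted centerline. The paper [{\bf BrS}] contains the best previous information we know about $\lambda^*$.
\begin{itemize}
\item It gives two different constructions showing that $\lambda^*\le3$.
\item It observes that the limit theorem of [{\bf S1}] gives $\lambda^*\ge\sqrt3+\eta$ for some unspecified $\eta>0$.
\item It conjectures that $\lambda>3$ whenever $K$ is knotted [{\bf BrS}, Conjecture 1.2].
\end{itemize}
Bands with arbitrarily many twists and bounded aspect ratio are constructed in [{\bf H}] and [{\bf DP}].

\subsection{Results}

\begin{theorem}[Main]
A smooth embedded paper Moebius band with knotted boundary has aspect ratio greater than $2$.
\end{theorem}

\begin{theorem}[Short Trefoil]
For every $\lambda>208/71$ there is a smooth embedded paper Moebius band of aspect ratio $\lambda$ whose boundary is a trefoil knot. In particular, the Brown--Schwartz conjecture is false.
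\end{theorem}

Thus $2\le\lambda^*<2.93$. We do not determine $\lambda^*$.

\step{Outline of the Proofs}
A {\it bend\/} is a line segment in $\Omega$ that crosses from boundary to boundary. We fix a foliation of $\Omega$ by bends, and use only the bends of this foliation. For $y\in K$, the {\it partner\/} $y^*$ is the other end of the bend at $y$. An arc of $K$ is {\it short\/} if it contains no pair of partners. A short closed arc $J$ is {\it tight\/} if
\begin{itemize}
\item[(H1)] the convex hull of $J$ meets every bend, and
\item[(H2)] almost every plane that meets $J$ meets it at least twice.
\end{itemize}

In \S\ref{secH} we prove
\begin{lemma}[H]
If $K$ is knotted and $\lambda\le2$, then $K$ contains a tight arc.
\end{lemma}
We cut $K$ by planes for as long as one piece remains knotted. The arc that survives is tight.

In \S\ref{secS1} and \S\ref{secS2} we prove
\begin{lemma}[S]
If $K$ contains a tight arc, then $\lambda>2$.
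\end{lemma}
As we travel around the band, the bend turns through a half-turn. If the hull of $J$ is small, the bend must also slide lengthwise through this hull, and sliding uses up paper. If the hull is large, then (H2) makes $J$ itself long.

The Main Theorem follows from Lemmas H and S. We prove the Short Trefoil Theorem in \S\ref{secT}, and we discuss what remains open in \S\ref{secD}.

\step{Remarks}
(1) Clipping a knot with half-spaces is the method that Cantarella, Kuperberg, Kusner and Sullivan [{\bf CKKS}] use for the second hull. Averaging over directions goes back to Milnor [{\bf M}]. Convex hulls are applied to paper cylinders in [{\bf MS}].

(2) Our smoothing uses the pseudofolds of [{\bf HW}], as do [{\bf BrS}] and [{\bf H}]. Our computation of the linking number is like those in [{\bf DL}] and [{\bf BrS}].

\section{Proofs of the Results}

\subsection{Bends and Averages}

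We use one result from [{\bf S1}, \S2.1--2.2]: $\Omega$ has a continuous foliation by pairwise disjoint bends, and the preimage of each bend is a line segment that crosses the centerline of $M_\lambda$ once.

\step{Motion of the Bends}
In $\R\times[0,1]$, let the segment through $(s,1/2)$ have endpoints $(s+\tau(s)/2,1)$ and $(s-\tau(s)/2,0)$. The segments are disjoint, so $\tau$ is Lipschitz and $|\tau'|\le2$. Let $a(s),b(s)\in K$ be the images of these endpoints. Then $a(s+\lambda)=b(s)$, and $a$ parametrizes $K$ by $\R/2\lambda\mathbb Z$. Put
$$c=\frac{a+b}2,\qquad w=a-b,\qquad u=\frac w{|w|},\qquad \theta=\arctan\tau .$$
We have $|w|=\sqrt{1+\tau^2}\ge1$. Almost everywhere,
$$|a'|=1+\tau'/2,\qquad |b'|=1-\tau'/2 .$$

At each point of the bend, $\partial_xI$ has component $\sin\theta$ along $u$, and its component perpendicular to $u$ has length $\cos\theta$. Therefore
$$c'\cdot u=\sin\theta,\qquad |u'|\le\frac{(|a'|+|b'|)\cos\theta}{|w|}=2\cos^2\theta .$$
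Call $(A,B)$ {\it admissible\/} if $A>0$, $B\ge0$ and $2A+B^2/(8A)\le1$. Maximizing over $\sin\theta$, we find that an admissible pair satisfies
\begin{equation}\label{point}
A|u'|+B\,c'\cdot u\le1 .
\end{equation}
The pairs $(0.5,0)$, $(0.45,0.6)$ and $(0.46,0.5)$ are admissible.

\step{Averages}
Let $\ell(\cdot)$ denote length, and let $\av{\cdot}$ denote the average over unit vectors $e\in S^2$. For a vector $z$ and a unit vector $u$,
$$\av{|e\cdot z|}=|z|/2,\qquad \av{\operatorname{sgn}(e\cdot u)\,e\cdot z}=u\cdot z/2 .$$
We use the two Crofton formulas. Give the planes $\{z:e\cdot z=t\}$ the measure $2\,de\,dt$, where $de$ has total mass $1$. The length of a space curve is the integral of its number of intersections with a plane. The length of a curve on $S^2$ is $\pi$ times its average number of intersections with a great circle.

A {\it double lune of angle $\phi$\/} is a pair of opposite regions of $S^2$ cut out by two great circles, each region having angle $\phi$. We write $1_X$ for the indicator function of $X$.

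\begin{lemma}\label{lune}
If $H$ is a seminorm on $\R^3$ and $X$ is a double lune of angle $\phi\le\pi$, then $\av{1_XH}\le\sin(\phi/2)\av H$.
\end{lemma}

\begin{proof}
Place the vertices of $X$ on the third coordinate axis. For $z\in\R^2$ let
$$F(z,t)=\int_{-\pi/2}^{\pi/2}H(z\cos\beta,\,t\sin\beta)\cos\beta\,d\beta .$$
This function is convex and is even in $t$, so it is nondecreasing for $t\ge0$. Hence $F(z,|z|)$ is a seminorm on $\R^2$. On the unit circle it gives the integral of $H$, weighted by area, along each meridian.

Every seminorm on $\R^2$ is a limit of sums of functions $|z\cdot f|$. The integral of $|\cos\psi|$ is at most $2\sin(\phi/2)$ over an interval of length $\phi$, and equals $2$ over an interval of length $\pi$. The lemma follows.
\end{proof}

\subsection{Proof of Lemma H}\label{secH}

\step{Cells}
A {\it cell\/} is a convex polytope $W$ whose boundary meets $K$ in exactly two points, transversally and in the interiors of faces. Closing up the arc $K\cap W$ by an arc in $\partial W$ gives a knot. We call $W$ {\it knotted\/} if this knot is nontrivial. We use the following standard facts.
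\begin{itemize}
\item A small perturbation of $W$ does not change the knot. Neither does cutting off a piece of $W$ by a plane that misses the arc.
\item If a plane meets the arc once, transversally and at an interior point, then it divides $W$ into two cells. The knot of $W$ is the connected sum of their knots.
\item If a plane meets $K$ exactly twice, transversally, then its two half-spaces (truncated far away) are cells. The connected sum of their knots is $K$.
\end{itemize}

\begin{lemma}\label{cell}
If $W$ is a knotted cell, the convex hull of $K\cap W$ meets every bend.
\end{lemma}

\begin{proof}
Let $J=K\cap W$, and suppose that its hull misses a bend $R$. Cut $W$ by a plane separating $J$ from $R$, and perturb so that $\partial W$ is transverse to $\Omega$. Then $\partial W\cap\Omega$ consists of circles and one arc $\gamma$, which joins the ends of $J$. The simple closed curve $J\cup\gamma$ represents the knot of $W$. It misses $R$, so it lies in the disk obtained by cutting $\Omega$ along $R$. Hence it bounds an embedded disk and is unknotted.
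\end{proof}

\step{Caps}
Suppose that a plane meets $K$ transversally in exactly two points, and that these are not partners. One of the two resulting open arcs is short, and we call it a {\it cap}. The other contains a pair of partners, so the half-space containing the cap misses a bend. By Lemma \ref{cell}, the cell on the side of the cap is unknotted. Since $K$ is knotted, the cell on the other side is knotted.

Caps exist near a unique nondegenerate maximum of a linear function on $K$, and the planes that cut them off have positive measure. Let $U\subset K$ be the closed set of points lying in no cap. Let $N$ denote the number of intersections of $K$ with a plane. Almost every plane that separates two points of $U$ has $N\ge4$, because otherwise one of the two points would lie in a cap.

\step{The Set $U$ Lies in a Short Arc}
Suppose that it does not. Then $U$ lies in no open half of the circle $\R/2\lambda\mathbb Z$. Thus $U$ contains either a pair of partners, or three points with the cyclic order
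$$y_1,\ y_3^*,\ y_2,\ y_1^*,\ y_3,\ y_2^* .$$

In the first case, $N\ge4$ for almost every plane that crosses the bend joining the partners. This bend has length at least $1$. The planes with $N=2$ contribute a further positive amount, so $2\lambda>4$.

In the second case, let a generic plane cross $k$ of the three bends $y_iy_i^*$. If the points $y_i$ all lie on one side, the cyclic order gives $N\ge2k$. Otherwise $N\ge4$. So $N\ge4k/3$ always, and this inequality is strict when $N=2$. Integrating gives $2\lambda>4$ again. Both cases contradict $\lambda\le2$.

\step{Endgame}
We can now choose a closed arc $Y\subset K-U$ whose endpoints are partners. Fix $y\in Y$. Since $y$ lies in a cap, there are knotted cells whose arcs miss $y$. Choose a sequence of these whose arcs $J_n$ have lengths tending to the infimum. After passing to a subsequence, $J_n$ converges to a closed arc $J$, and $y$ is not interior to $J$.

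Lemma \ref{cell} gives (H1) in the limit. In particular $J$ is not a point, because the bends are disjoint.

Suppose that a plane transverse to $K$ avoids the ends of $J$ and meets $J$ exactly once. For large $n$ it divides the $n$th cell into two cells, one of which is knotted. The arc of that cell misses $y$ and is shorter than $J$. This is impossible, so (H2) holds.

Next, suppose that an end of $J$ lies in a cap. We may assume that the plane of the cap avoids the ends of $J$. If this plane misses $J$, then $J$ lies in the cap and its hull misses a bend, contrary to (H1). We have just seen that the plane cannot meet $J$ once. If it meets $J$ twice, then the complement of the cap lies in the interior of $J$. This complement is the arc of a knotted cell, contrary to minimality.

Hence both ends of $J$ lie in $U$. The arc $Y$ avoids these ends and contains the point $y\notin J$, so $Y$ misses $J$. Therefore $J$ is short. This proves Lemma H.

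\subsection{Proof of Lemma S: The Sliding Inequality}\label{secS1}

\step{Definitions}
Let $J=a([s_0,s_1])$ be a tight arc, where $s_1<s_0+\lambda$. Let $J^*=b([s_0,s_1])$ be the arc of partners. Put $p=a(s_0)$ and $q=a(s_1)$, and translate so that $p+q=0$. Define
$$v=p-q,\qquad \sigma=|v|,\qquad w_p=p-p^*,\qquad w_q=q-q^*,$$
$$m=\frac{|w_p|+|w_q|}2\ge1,\qquad \rho=\frac{\ell(J^*)+\sigma}2 .$$
Let $2\alpha\in[0,\pi]$ be the angle between $w_p$ and $w_q$. Then
\begin{equation}\label{rho}
2\rho\ge|p^*-q^*|+\sigma\ge|w_p-w_q|\ge2m\sin\alpha .
\end{equation}

For $e\in S^2$ let
$$h(e)=\max_{y\in J}e\cdot y,\qquad H(e)=h(e)+h(-e),\qquad g(e)=h(e)-\tfrac12|e\cdot v|\ge0 .$$
The function $H$ is the width of $J$, and it extends to a seminorm. Let
$$L=\{e: e\cdot w_p<0,\ e\cdot w_q<0\}.$$
Write $\pm L$ for $L\cup(-L)$, and let $E$ be its complement. Up to null sets, these are double lunes of angles $\pi-2\alpha$ and $2\alpha$. Finally put
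$$P=4\av H,\qquad \Lambda=8\av{1_Lg}+\sigma,\qquad G=8\av{(1-1_L)g}+\sigma .$$
We have
$$P=\Lambda+G,\qquad G\ge\sigma,\qquad P\ge2\operatorname{diam}J\ge2\sigma .$$

By (H2), almost every plane that meets $J$ does so at least twice. If the plane separates $p$ from $q$, the number of intersections is odd and hence at least $3$. Crofton's formula gives
\begin{equation}\label{lenJ}
\ell(J)\ge P+\sigma,\qquad s_1-s_0=\frac{\ell(J)+\ell(J^*)}2\ge\frac P2+\rho .
\end{equation}

\begin{lemma}\label{slide}
If $(A,B)$ is admissible and $2B\operatorname{diam}J\le\pi A$, then
$$\lambda\ge A(\pi-2\alpha)+B(m-\Lambda)+P/2+\rho .$$
\end{lemma}

\begin{proof}
We integrate (\ref{point}) over $\Sigma=[s_1,s_0+\lambda]$. At the start of $\Sigma$ we have $w=w_q$ and $c=q-w_q/2$. At the end we have $w=-w_p$ and $c=p-w_p/2$.

For almost every $e$, the function $e\cdot w$ has finitely many zeros in $\Sigma$, none at the ends. Let $k=k(e)$ be its number of sign changes, and let
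$$X(e)=\int_\Sigma\operatorname{sgn}(e\cdot w)\,e\cdot c'\,ds .$$
The averaging formulas and (\ref{point}) give
\begin{equation}\label{avg}
s_0+\lambda-s_1\ge\pi A\av k+2B\av X .
\end{equation}

At the $i$th sign change, the function $z\mapsto e\cdot z$ is constant on the bend. Call its value $z_i$. By (H1) we have $-h(-e)\le z_i\le h(e)$. Let $\epsilon=\operatorname{sgn}(e\cdot w_q)$. Integrating between consecutive sign changes, we get
$$X(e)=\frac{|e\cdot w_p|+|e\cdot w_q|}2+\epsilon\big((-1)^ke\cdot p-e\cdot q\big)+2\epsilon(z_1-z_2+z_3-\cdots).$$

The number $k$ is odd exactly when $e\in\pm L$. In that case the middle term vanishes, and $\epsilon=-1$ on $L$ while $\epsilon=1$ on $-L$. We group the $z_i$ in consecutive pairs, leaving $z_1$ alone when $k$ is odd. With $k_0=1_{\pm L}$, this gives
$$X(e)\ge\frac{|e\cdot w_p|+|e\cdot w_q|}2-D(e)-(k-k_0)H(e).$$
Here $D(e)$ equals $2h(e)$ on $L$, equals $2h(-e)$ on $-L$, and equals $|e\cdot v|$ on $E$.

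Now $2\av D=\Lambda$ and $\pi\av{k_0}=\pi-2\alpha$. Also $k\ge k_0$ and $2BH\le\pi A$. Hence the right side of (\ref{avg}) is at least $A(\pi-2\alpha)+B(m-\Lambda)$. Adding (\ref{lenJ}) finishes the proof.
\end{proof}

The quantity $\Lambda$ measures how much sliding the size of $J$ can save. We need three estimates that compare it with $G$. When $\alpha<\pi/2$, let $n$ be the unit vector bisecting the angle between $w_p$ and $w_q$. Call $-y\cdot n$ the {\it depth\/} of $y$, and let $\Delta\ge0$ be the maximum depth on $J$. A direct integration gives $\av{1_Le}=-(\cos\alpha)\,n/4$.

\begin{lemma}\label{three}
Suppose that $\alpha<\pi/2$.
\begin{itemize}
\item[\rm(a)] If $\alpha\ge30^\circ$, then $G\ge\frac12P\tan(\alpha/2)$.
\item[\rm(b)] If $y\in J$ has depth $\delta$, then $G\ge(2-\cos\alpha)|y|-\delta\cos\alpha$.
\item[\rm(c)] $\Lambda\le2G+3\Delta\cos\alpha+\sigma/2$.
\end{itemize}
\end{lemma}

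\begin{proof}
(a) Since $g(e)+g(-e)=H(e)-|e\cdot v|$ and $g\ge0$, we have
$$\Lambda\le4\av{1_{\pm L}H}-4\av{1_{\pm L}|e\cdot v|}+\sigma
=4\av{1_{\pm L}H}+4\av{1_E|e\cdot v|}-\sigma .$$
Lemma \ref{lune} gives $\Lambda\le P\cos\alpha+(2\sin\alpha-1)\sigma$. Substituting $\Lambda=P-G$ and using $\sigma\le G$, we get $2G\sin\alpha\ge P(1-\cos\alpha)$.

(b) Write $t_+=\max(t,0)$. On $-L$ use $g(e)\ge(e\cdot y)_+-|e\cdot v|/2$. On $E$ use $g(e)+g(-e)\ge|e\cdot y|-|e\cdot v|/2$. The terms involving $v$ contribute $-\sigma$ to $G$, so
$$G\ge8\av{(1-1_L)(e\cdot y)_+}=2|y|-4\av{1_L|e\cdot y|}-4\av{1_L\,e\cdot y}.$$
The first average on the right is at most $|y|(\cos\alpha)/4$ by Lemma \ref{lune}. The second equals $\delta(\cos\alpha)/4$.

(c) Write $e\in L$ as $e=-tn+\sqrt{1-t^2}\,f$, where $0<t\le1$ and $f$ is a unit vector perpendicular to $n$. Put
$$e'=(t/2)\,n+\sqrt{1-t^2/4}\,f .$$
Then $e'\notin L$. Away from $-n$, the map $e\mapsto e'$ is injective and halves areas.

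For $o\in\{p,q\}$ let $h_o(e)=h(e)-e\cdot o\ge0$, so that $g=\min(h_p,h_q)$. If $y\in J$, the vector $z=y-o$ has depth at most $\Delta'=\Delta+\sigma/2$. Therefore
$$e\cdot z\le t\Delta'+\sqrt{1-t^2/4}\,(f\cdot z)_+,\qquad
\sqrt{1-t^2/4}\,f\cdot z\le h_o(e')+t\Delta'/2 .$$
The last expression is nonnegative, so $h_o(e)\le h_o(e')+3t\Delta'/2$. The same inequality then holds for $g$. Averaging over $L$ gives $\Lambda-\sigma\le2(G-\sigma)+3\Delta'\cos\alpha$, which implies (c).
\end{proof}

\subsection{Proof of Lemma S: The Estimates}\label{secS2}

Assume that $\lambda\le2$. Lemma \ref{slide} with $(A,B)=(0.5,0)$, together with (\ref{rho}), gives
\begin{equation}\label{Pmax}
P\le4-\pi+2(\alpha-\sin\alpha)\le2 .
\end{equation}
So $\operatorname{diam}J\le1$, and Lemma \ref{slide} applies to our other two admissible pairs. Put $\epsilon_0=0.45\pi-1.4>0.01371$. The pair $(0.45,0.6)$ gives
\begin{equation}\label{master}
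\lambda-2\ge\epsilon_0+0.6(m-1)+(\rho-0.9\alpha)+0.5G-0.1\Lambda .
\end{equation}
For $\alpha\le45^\circ$ we have $\rho\ge\sin\alpha\ge0.9\alpha$. We now reach a contradiction for each value of $\alpha$.

\step{Case 1 ($\alpha\le33^\circ$)}
If $\Lambda\le5G$, then (\ref{master}) gives $\lambda>2$. Otherwise define $\delta$ by
$$\Lambda=2G+3\delta\cos\alpha+\sigma/2 .$$
Then $0<\delta\le\Delta$ by Lemma \ref{three}(c). The connected set $J$ contains $p$ and $q=-p$, so it contains a point $y$ of depth $\delta$. Let $r=|y|$ and $\xi=\sqrt{r^2-\delta^2}$.

We show that this deep point forces $J^*$ to sag. Since $y^*\in J^*$ and $|p|=|q|=\sigma/2$, we have
$$|y^*+w_p|+|y^*+w_q|\le\ell(J^*)+\sigma=2\rho .$$
Thus $y^*$ lies in the solid ellipsoid with foci $-w_p,-w_q$ and major semiaxis $\rho$. Let $\zeta$ be the minor semiaxis. Every point of the ellipsoid is within $\zeta$ of the segment joining the foci. Since $|y-y^*|\ge1$,
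$$1\le\zeta+\max(|y+w_p|,|y+w_q|).$$

Let $u$ be the unit vector along $w_p$ or $w_q$. Then $y\cdot u\le-\delta\cos\alpha+\xi\sin\alpha$ and $|y+u|\le1+y\cdot u+r^2/2$. Also $|w_p|$ and $|w_q|$ are at most $1+2(m-1)$. Hence
$$\zeta\ge\delta\cos\alpha-\xi\sin\alpha-r^2/2-2(m-1).$$
By (\ref{rho}), $\rho\ge\sqrt{\sin^2\alpha+\zeta^2}\ge\sqrt{0.91}\,\sin\alpha+0.3\zeta$. We substitute these bounds into (\ref{master}) and use $\sigma\le G$. The terms in $\delta$ and $m$ cancel, leaving
\begin{equation}\label{last}
\lambda-2\ge\epsilon_0+\sqrt{0.91}\,\sin\alpha-0.9\alpha+(0.25G-0.3\xi\sin\alpha)-0.15r^2 .
\end{equation}

Lemma \ref{three}(b) and the Cauchy--Schwarz inequality give
$$G\ge(2-\cos\alpha)\sqrt{\delta^2+\xi^2}-\delta\cos\alpha\ge2\xi\sqrt{1-\cos\alpha}\ge\sqrt2\,\xi\sin\alpha .$$
So the term in parentheses in (\ref{last}) is nonnegative. Lemma \ref{three}(b) also gives $r\le G+\delta\cos\alpha\le P/3$. Using (\ref{Pmax}), we conclude that
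$$\lambda-2\ge\epsilon_0+\sqrt{0.91}\,\sin\alpha-0.9\alpha-\frac{(4-\pi+2\alpha-2\sin\alpha)^2}{60}.$$
The right side is concave in $\alpha$. It exceeds $0.0014$ at $0^\circ$ and $0.0007$ at $33^\circ$. Hence $\lambda>2$.

\step{Case 2 ($33^\circ\le\alpha\le45^\circ$)}
Lemma \ref{three}(a) gives $G\ge0.148P$, and (\ref{Pmax}) gives $P<1.02$. Thus
$$0.5G-0.1\Lambda=0.6G-0.1P\ge-0.0112P>-\epsilon_0,$$
and (\ref{master}) gives $\lambda>2$.

\step{Case 3 ($45^\circ\le\alpha\le80^\circ$)}
Suppose that two points of $K$ are at distance $d$ in space, and that the shorter arc of $K$ between them has length $l$. Then $d\le l\le\lambda\le2$. In $M_\lambda$ they are joined by a segment of length $\sqrt{1+(\lambda-l)^2}$. So $d^2\le1+(2-d)^2$, which means $d\le5/4$. Applying this to $p^*$ and $q^*$ in (\ref{rho}), we get, for any $\alpha$,
\begin{equation}\label{sigma}
\sigma\ge2\sin\alpha-5/4 .
\end{equation}
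Now Lemma \ref{slide} with $(A,B)=(0.46,0.5)$ gives
$$\lambda\ge0.46(\pi-2\alpha)+\tfrac12+\tfrac12G+\sin\alpha\ge0.46(\pi-2\alpha)+2\sin\alpha-\tfrac18 .$$
The right side is concave. It exceeds $2.011$ at $45^\circ$ and $2.005$ at $80^\circ$.

\step{Case 4 ($\alpha\ge80^\circ$)}
On $[s_1,s_0+\lambda]$, the curve $a$ runs from $q$ to $p^*$ and the curve $b$ runs from $q^*$ to $p$. Since $|a'|+|b'|=2$, this interval has length at least $m-\sigma$. Adding (\ref{lenJ}) and using $P\ge2\sigma$, we get
$$2\ge\lambda\ge m+\rho\ge m(1+\sin\alpha).$$
Hence $m<1.01$ and $\rho\le1$. The second inequality says that $\ell(J^*)\le2-\sigma$, while $\ell(J)\ge3\sigma$ by (\ref{lenJ}). By (\ref{sigma}),
$$\tau(s_1)-\tau(s_0)=\ell(J)-\ell(J^*)\ge4\sigma-2>0.8 .$$
Convexity of $\sqrt{1+\tau^2}$ now gives $m>\sqrt{1.16}>1.07$, a contradiction.

\medskip
This proves Lemma S, and with it the Main Theorem.

\subsection{Proof of the Short Trefoil Theorem}\label{secT}

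\step{The Folded Band}
In the plane, let
$$V_1=(-\tfrac16,0),\quad V_2=(\tfrac{11}{10},0),\quad V_3=(\tfrac{1315}{1136},\tfrac{1199}{1988}),\quad V_4=(0,1),\quad V_5=(\tfrac{21}{220},0).$$
Define unit vectors
$$d_1=(1,0),\qquad d_2=\frac{(21,-220)}{221},\qquad d_3=\frac{(21,220)}{221},\qquad d_5=\frac{(-35,12)}{37}.$$
Let $d_4$ be the mirror image of $d_5$ in the line $V_1V_3$. Let $V_6$ be the intersection of the lines $V_5+\R d_3$ and $V_1+\R d_4$. Numerically,
$$d_4\approx(-0.37626,-0.92652),\qquad V_6\approx(0.17600,0.84380).$$
The five faces are the following convex polygons. Indices are taken mod $5$, and the crease $c_i$ is the side along which $F_i$ is glued to $F_{i+1}$.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|l|l|c|c}
face&vertices&boundary sides&crease $c_i$&level\\\hline
$F_1$&$V_1V_2V_4$&$V_2-V_1=\frac{19}{15}d_1$&$V_2V_4$&$2$\\
$F_2$&$V_4V_5V_2$&$V_5-V_4=\frac{221}{220}d_2$&$V_2V_5$&$3$\\
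$F_3$&$V_2V_3V_6V_5$&$V_3-V_2=\frac{24089}{39760}d_3$,\ \ $V_6-V_5\approx0.84764\,d_3$&$V_3V_6$&$1$\\
$F_4$&$V_6V_1V_3$&$V_1-V_6\approx0.91073\,d_4$&$V_1V_3$&$4$\\
$F_5$&$V_3V_4V_1$&$V_4-V_3=\frac{48655}{39760}d_5$&$V_1V_4$&$5$
\end{tabular}
\end{center}

Each $F_i$ has width $1$ perpendicular to $d_i$. For $F_4$ this follows from the same fact for $F_5$ and the definition of $d_4$. For the other faces it is rational arithmetic.

Each $d_{i+1}$ is the mirror image of $d_i$ in $c_i$. For $i=1,2,5$ this is rational arithmetic, and for $i=4$ it is the definition. For $i=3$, the equal widths of $F_3$ and $F_4$ show that the components of $d_3$ and $d_4$ along and across $c_3$ agree up to sign. Both vectors have dot product approximately $-0.146$ with $V_3-V_6$, and $d_3\ne d_4$. So they are mirror images.

The faces therefore unfold, by reflections in the creases, to the straight strip of Figure 1. The number of reflections is odd, so the glued faces form a flat Moebius band $M_{\lambda_0}$. The boundary arc $V_1V_2V_3V_4$ has length $\lambda_0+1/6$. Hence
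$$\lambda_0=\frac{19}{15}+\frac{24089}{39760}+\frac{48655}{39760}-\frac16=\frac{208}{71}.$$

\step{The Stacking Order}
We claim that the levels in the table have the following property.
\begin{quote}
$(*)$ If the level of $F_j$ is strictly between the levels of $F_i$ and $F_{i+1}$, then $c_i$ meets $F_j$ only in a boundary side of $F_j$.
\end{quote}
There is nothing to check for $c_1$ and $c_4$. The other creases are as follows.
\begin{itemize}
\item The crease $c_2$ passes the level of $F_1$. It lies in the boundary side $V_1V_2$.
\item The crease $c_3$ passes the levels of $F_1$ and $F_2$. These faces lie in the half-plane $\frac{10}{11}x+y\le1$. The function $\frac{10}{11}x+y$ exceeds $1.65$ at $V_3$ and $1.003$ at $V_6$, so $c_3$ misses both faces.
\item The crease $c_5$ passes the levels of $F_2$ and $F_4$. It lies in the line $6x-y+1=0$, and $V_2,V_3,V_5,V_6$ lie strictly on one side of this line. So $c_5$ meets $F_2$ only at $V_4$, and meets $F_4$ only at $V_1$.
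\end{itemize}

\step{Smoothing}
Fix a small $\varepsilon>0$ and remove the open $\varepsilon$-neighborhood of the boundary from $M_{\lambda_0}$. The two creases of each trimmed face are now disjoint. By $(*)$, each trimmed crease is a positive distance from the trimmed faces whose levels it passes.

Take $\eta>0$ much smaller than $\varepsilon$, and raise each trimmed face to the height $\eta$ times its level. The faces $F_i$ and $F_{i+1}$ lie on the same side of $c_i$. Join them on the other side by a pseudofold, which is the product of the trimmed crease with a smooth U-shaped arc. We take this arc to have length $O(\eta)$, to be monotone in height, and to be horizontal to infinite order at its ends. The result is a smooth flat surface.

This surface is embedded when $\eta$ is small. A pseudofold misses the faces at intermediate levels by $(*)$. Two pseudofolds attached to the same face lie near disjoint creases. Two other pseudofolds either occupy disjoint ranges of heights, or one of them passes the level of a face containing the crease of the other. In the latter case $(*)$ separates them.

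Intrinsically, we have inserted a rectangle of width $O(\eta)$ at each crease. This changes the holonomy of the band, a glide reflection, by a translation of size $O(\eta)$. The new holonomy is a glide reflection of length $\lambda_0+O(\eta)$, whose axis is parallel to the old one and within $O(\eta)$ of it. So the surface contains the strip of width $1-4\varepsilon$ about the new axis.

After rescaling, this strip is a smooth embedded paper Moebius band. Its aspect ratio $(\lambda_0+O(\eta))/(1-4\varepsilon)$ is as close to $\lambda_0$ as we like. Further trimming gives every larger aspect ratio without changing the isotopy class.

\step{The Boundary}
Shrink the band by an isotopy to a thin band about a core curve $C$ that passes through the midpoints of the creases. These midpoints are approximately
$$(0.550,0.500),\ \ (0.598,0),\ \ (0.667,0.723),\ \ (0.495,0.302),\ \ (-0.083,0.500).$$
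They form a pentagon with exactly one crossing, where the edge in $F_4$ passes over the edge in $F_2$. Thus $C$ is unknotted, and $K$ is the $(2,\nu)$ torus knot, where $\nu$ is the linking number of $K$ with $C$.

Orient both strands of $K$ parallel to $C$, and count the crossings of $C$ over $K$. The crossing of the pentagon contributes two, each with the sign of $\det(d_4,d_2)>0$. Near each crease, the upper branch of $C$ crosses the lower branch of exactly one strand of $K$. The sign is that of $\det(d_{\rm upper},d_{\rm lower})$. For $c_1,\dots,c_5$ we have
$$\det(d_2,d_1)>0,\quad\det(d_2,d_3)>0,\quad\det(d_4,d_3)<0,\quad\det(d_5,d_4)>0,\quad\det(d_5,d_1)<0 .$$
Hence $\nu=2+(1+1-1+1-1)=3$, and $K$ is a trefoil. This proves the Short Trefoil Theorem.

\section{Discussion}\label{secD}

\subsection{Folded Ribbon Knots}

In the language of [{\bf DL}], the flat model in \S\ref{secT} is a five-edge folded ribbon unknot with ribbon linking number $3$ and folded ribbonlength $208/71$. Brown and Schwartz also proposed the bound $3$ for folded ribbon knots [{\bf BrS}, \S1]. The example disproves that version of their conjecture too.

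\subsection{The Remaining Gap}

The natural goal is the exact value of $\lambda^*$, and we have no candidate for it. The vertices of our example were chosen for simple arithmetic, and we make no claim that five folds are best.

The lower bound uses knottedness only to produce one tight arc. It does not use the $T$-patterns of [{\bf S1}]. This matters because, as [{\bf BrS}] points out, short knotted bands can be far from planar. Property (H1) records only that the hull of the arc meets every bend, and it forgets how the arc winds around the bends. Keeping track of this winding seems the most promising way to narrow the gap.

\section{References}

\noindent[{\bf BrS}] B. E. Brown and R. E. Schwartz, {\it The crisscross and the cup: Two short $3$-twist paper Moebius bands}, arXiv:2310.10000.

\smallskip\noindent[{\bf CKKS}] J. Cantarella, G. Kuperberg, R. B. Kusner and J. M. Sullivan, {\it The second hull of a knotted curve}, Amer. J. Math. {\bf 125} (2003), 1335--1348.

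\smallskip\noindent[{\bf DL}] E. Denne and T. Larsen, {\it Linking number and folded ribbon unknots}, J. Knot Theory Ramifications {\bf 32} (2023), no. 1.

\smallskip\noindent[{\bf DP}] E. Denne and T. Patterson, {\it Bounded ribbonlength for knot families and multi-twist M\"obius bands}, arXiv:2509.18370.

\smallskip\noindent[{\bf H}] A. Hennessey, {\it Constructing many-twist M\"obius bands with small aspect ratios}, C. R. Math. {\bf 362} (2024), 1837--1845.

\smallskip\noindent[{\bf HW}] B. Halpern and C. Weaver, {\it Inverting a cylinder through isometric immersions and isometric embeddings}, Trans. Amer. Math. Soc. {\bf 230} (1977), 41--70.

\smallskip\noindent[{\bf M}] J. Milnor, {\it On the total curvature of knots}, Ann. of Math. {\bf 52} (1950), 248--257.

\smallskip\noindent[{\bf MS}] N. Montgomery and R. E. Schwartz, {\it The optimal twisted paper cylinder}, arXiv:2309.14033.

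\smallskip\noindent[{\bf S1}] R. E. Schwartz, {\it The optimal paper Moebius band}, Ann. of Math. {\bf 201} (2025), 291--305.

\smallskip\noindent[{\bf S2}] R. E. Schwartz, {\it On nearly optimal paper Moebius bands}, arXiv:2412.00572.

\end{document}
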